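\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\co}{\colon\,}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bH}{\mathbb H}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\tX}{\mathbf X}
\newcommand{\tY}{\mathbf Y}
\newcommand{\tZ}{\mathbf Z}
\newcommand{\tM}{\mathbf M}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
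\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\title[Gauss sums and twisted Mukai duality]{Gauss sums and the derived
classification of twisted torsors under abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the derived categories of twisted sheaves on torsors under
abelian varieties over $\bR$, and over every other local or global
field, in all dimensions and for all Brauer classes. Over $\bR$ a
complete set of invariants consists of a symplectic abelian variety, a
character of its group of real components, and the sign of the total
O-plane charge. Over other local fields this sign is replaced by the
phase of a Gauss sum, whose invariance comes from a positivity theorem
for theta groups. Rosenberg's duality for real genus-$1$ curves without
real points is the one-dimensional case of charge zero.
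\end{abstract}
\keywords{Mukai duality, torsor, Brauer group, derived category, real
abelian variety, theta group, Gauss sum, orientifold}
\subjclass[2020]{Primary 14F08; Secondary 14F22, 14K05, 14P99, 11S25}

\maketitle

\section{Introduction}

\subsection{Background}
The starting point of this paper is an algebraic form of orientifold
T-duality found by Rosenberg \cite[Theorem 5]{Ros}, and independently by
Kussin \cite[Theorem 12.4]{Kus}. If $C$ is a real curve of genus $1$
without real points and $E$ is its Jacobian, then
$\cD(C)\cong\cD(E,\alpha)$, where the Brauer class $\alpha$ splits on
exactly one of the two circles of $E(\bR)$. In physical terms the
circles are O-planes, with charges $+1$ and $-1$. Call a pair
$\tX=(X,\alpha)$ a \emph{twisted torsor} if $X$ is a torsor under an
abelian variety and $\alpha\in\Br X$. Our aim is to decide exactly when
two twisted torsors are derived equivalent.

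Rosenberg's equivalence was extended by Ramachandran and Rosenberg
\cite{RR} to untwisted torsors of any dimension over a perfect field.
Equivalences which exchange a torsor class with a geometrically trivial
Brauer class, over more general bases, are constructed in
\cite{DP,BB,HS}. These papers produce particular dualities. As for
classification, Antieau, Krashen and Ward \cite{AKW} settled the case of
untwisted genus-$1$ curves and obtained partial results in higher
dimension. Srivastava, Tirabassi and Vivares \cite{STV} showed that two
genus-$1$ curves over a perfect field are joined by a chain of twisted
equivalences, with unspecified Brauer classes, if and only if they have
the same Jacobian. Over algebraically closed fields there is the
symplectic criterion of Polishchuk \cite{Pol96} and Orlov \cite{Orl},
with twisted versions in \cite{LLT,Li,Lane26}. That criterion is not
sufficient for twisted torsors over $\bR$: it does not distinguish $C$
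from $E$, or $E$ from its twist by the quaternions.

We supply the missing invariants. The identity component of the
autoequivalence group of $\cD(\tX)$ is a symplectic abelian variety
$G_\tX$. A rational point of $G_\tX$ need not come from an
autoequivalence defined over the ground field $k$, and the obstruction
is a character $\chi_\tX\co G_\tX(k)\to\Br k$. For $k=\bR$, let $n_+$
and $n_-$ be the numbers of components of $X(\bR)$ on which $\alpha$ is
split and non-split. The main result, Theorem \ref{thm:main}, says that
\[
G_\tX,\qquad \chi_\tX,\qquad \operatorname{sign}(n_+-n_-)
\]
\emph{form a complete set of derived invariants for real twisted
torsors}. There is no restriction on the dimension or on the Brauer
class, which may be transcendental. The same theorem gives a necessary
and sufficient condition over every local or global field, of any
characteristic, in terms of the phases of Gauss sums
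$\int_{X(k)}\exp(2\pi i\operatorname{inv}\alpha(x))\,dx$.

In Section \ref{sec:theta} we prove the arithmetic input, Theorem
\ref{thm:pos}: the Gauss sum formed from the Brauer classes of all the
forms of a theta group is positive. Section \ref{sec:dual} is geometric
and works over any field. It finds all twisted Fourier--Mukai partners
of a twisted torsor (Theorem \ref{thm:dual}) and all equivalences
between them (Theorem \ref{thm:svn}). The method there is Polishchuk's
theory of Heisenberg groupoids \cite{Pol96,Pol02}, arranged so that no
rational points or splittings are assumed. Section \ref{sec:class}
combines the two. The idea of integrating a Brauer class and comparing
dual torsors by Tate duality comes from Groechenig, Wyss and Ziegler
\cite{GWZ}; see Remark \ref{rem:compare}.

\subsection{Notational conventions}
A \emph{twisted variety} $\tX=(X,\alpha)$ over $k$ is a smooth
projective geometrically connected variety with a $\Gm$-gerbe of class
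$\alpha$, and $\cD(\tX)$ is its bounded derived category of twisted
coherent sheaves. Brauer groups are written additively, and the
endomorphism algebra of an $\alpha$-twisted bundle has class $\alpha$.
For $b\in\Br k$ we put $\tX+b=(X,\alpha+b)$. Equivalences are exact and
$k$-linear. Each has a Fourier--Mukai kernel, unique up to isomorphism
\cite[Theorem 1.1]{CS}, and a kernel gives an equivalence if and only if
it does so over $\bar k$ (\cite[Lemma 2.12]{Orl}, \cite{RR}). We write
$\hat A$ for the dual of an abelian variety and $K^D$ for a Cartier
dual. Cohomology is fppf cohomology. An unspecified sign $\pm$ depends
only on conventions and never affects the argument.

\subsection{Review of local duality}
Let $k$ be a local field. We regard $\Br k$ as a subgroup of $\bQ/\bZ$
and put $\psi(t)=e^{2\pi it}$. The \emph{phase} of $z\in\bC$ is $z/|z|$,
or $0$ if $z=0$. Recall that $H^3(k,\Gm)=0$, and that a Brauer class on
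a variety is a locally constant function on its $k$-points. We use the
following duality theorems.

\smallskip\noindent
(D1) For an abelian variety $A$, the Yoneda pairing of $H^1(k,A)$ with
$\hat A(k)=\Ext^1(A,\Gm)$ identifies $H^1(k,A)$ with the group of
locally constant homomorphisms $\hat A(k)\to\Br k$
\cite[I.3.4, I.3.7, III.7.8]{Mil}. Up to sign, $\langle[T],P\rangle$ is
the obstruction to representing $P\in\Pic^0_T(k)=\hat A(k)$ by an
untwisted line bundle on the torsor $T$.

\smallskip\noindent
(D2) For a finite commutative group scheme $K$, cup product makes
$H^1(k,K)$ and $H^1(k,K^D)=\Ext^1(K,\Gm)$ Pontryagin dual locally compact
groups \cite[I.2.3, I.2.13, III.6.10]{Mil}. They are finite if $|K|$ is
invertible in $k$. In general the natural maps and connecting maps used
below are continuous \cite[\S4]{Ces}.

\smallskip\noindent
(D3) Let $F$ be a global field and $K$ a finite Galois module of order
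invertible in $F$. Let $S$ be a nonempty finite set of places containing
the archimedean ones, those dividing $|K|$, and those where $K$
ramifies. Then the images of $H^1(\cO_{F,S},K)$ and $H^1(\cO_{F,S},K^D)$
in the products over $S$ of the local groups are exact annihilators
\cite[I.4.10]{Mil}. Also $\Br F$ injects into $\bigoplus_v\Br F_v$, and
the local invariants of a class have sum zero.

\section{Theta groups over local fields}
\label{sec:theta}

\subsection{Quadratic functions}
We need the Weil index \cite{Weil} in an elementary form. Let $H$ be a
locally compact abelian group of finite exponent. Let $Q\co H\to\bQ/\bZ$
be a locally constant function such that
\[
\langle\xi,\eta\rangle=Q(\xi+\eta)-Q(\xi)-Q(\eta)+Q(0)
\]
is bilinear and identifies $H$ with its dual. We do not assume $Q(0)=0$.
Call a subgroup $V$ \emph{large} if it is compact and open and
$V^\perp\subset V$. The annihilator of any sufficiently small compact
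open subgroup is large.

\begin{lemma}
\label{lem:weil}
If $V$ is large, there is exactly one coset of $V$ over which the
integral of $\psi\circ Q$ is nonzero. The phase $\epsilon(Q)$ of this
integral is independent of $V$. If $Q$ vanishes on a closed subgroup $W$
with $W=W^\perp$, then $\epsilon(Q)=1$.
\end{lemma}

\begin{proof}
For fixed $\xi$, the function $w\mapsto Q(\xi+w)-Q(\xi)$ is a character
of $V^\perp$. It is trivial for $\xi$ in exactly one coset of $V$, so the
integral over any other coset vanishes. On the distinguished coset, $Q$
descends to a nondegenerate quadratic function on a torsor under the
finite group $V/V^\perp$, whose Gauss sum has absolute value
$|V/V^\perp|^{1/2}$. It follows that enlarging $V$ does not change the
nonzero integral, and any two large subgroups lie in a third.

For the last assertion choose a large $V$ with $Q=0$ on $V^\perp$, and put
$V_1=(W\cap V)+V^\perp$. Then $V_1^\perp=(W+V^\perp)\cap V=V_1$, so
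$V_1$ is large, and $Q=0$ on $V_1$.
\end{proof}

Clearly $\epsilon(Q)$ is unchanged when the variable is translated, and
is multiplicative in direct sums.

\subsection{The positivity theorem}
By a \emph{theta group} we mean a central extension
$1\to\Gm\to\cK\to K\to0$, with $K$ a finite locally free commutative
group scheme, whose commutator pairing $e\co K\times K\to\Gm$ is
perfect. The representations of $\cK$ of weight one are the modules over
the twisted group algebra $R(\cK)$. This is an Azumaya algebra of degree
$|K|^{1/2}$, and under conjugation it is locally the regular
representation of $K$; see \cite[\S23]{Mum} and
\cite[Chapter V, \S2]{MB}.

Let $k$ be a local field, and use $e$ to identify $H=H^1(k,K)$ with
$\Ext^1(K,\Gm)$. The theta groups with the same $(K,e)$ as $\cK$ are the
Baer sums $\cK^\xi$ with $\xi\in H$, or equivalently the inner twists of
$\cK$. Put
\[
Q(\xi)=[R(\cK^\xi)]\in\Br k .
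\]
Since $\cK$ maps to the unit group of $R(\cK)$, the difference
$Q(\xi)-Q(0)$ is, up to sign, the image of $\xi$ under the connecting map
$H^1(k,K)\to H^2(k,\Gm)$ of $\cK$. By a theorem of Zarhin (\cite{Zar},
\cite[Proposition 2.9]{PR}) this map is quadratic, and its bilinear form
is, up to sign, the cup product defined by $e$. So by (D2), Lemma
\ref{lem:weil} applies. The number $\epsilon_k(\cK)=\epsilon(Q)$ is not
changed by twisting $\cK$.

\begin{theorem}
\label{thm:pos}
For every theta group $\cK$ over a local field $k$ we have
$\epsilon_k(\cK)=1$. In particular, if $|K|$ is invertible in $k$, then
\[
\sum_{\xi\in H^1(k,K)}\psi\bigl([R(\cK^\xi)]\bigr)=|H^1(k,K)|^{1/2}.
\]
\end{theorem}

\begin{proof}
The algebra $R(\cK)$ is the tensor product of the algebras belonging to
the primary components of $K$. So we may assume that $|K|$ is a power of
a prime $\ell$.

\smallskip\noindent
\emph{Step 1. The theorem holds if $K$ has a $k$-subgroup scheme
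$I=I^\perp$.} The image $W$ of $H^1(k,I)$ in $H$ is the kernel of
$H\to H^1(k,I^D)$, so it is closed, and $W=W^\perp$ by (D2). The function
$Q-Q(0)$ is therefore a character of $W$, and it extends to a character
of $H$. After twisting $\cK$ we may thus assume that $Q$ is constant on
$W$. On $H^1(k,I)$ the connecting map is cup product with the class of
the commutative extension $\cK|_I$. By (D2) this class is zero, so $\cK$
splits over $I$. Inducing from $\Gm\times I$ gives an $R(\cK)$-module of
dimension $|K|^{1/2}$. Hence $Q(0)=0$, and Lemma \ref{lem:weil} applies.

\smallskip\noindent
\emph{Step 2. Such an $I$ exists if $\ell=\operatorname{char}k$, or if
$\ell=2\ne\operatorname{char}k$ and the Galois group acts on $K$ through
a $2$-group.} It is enough to find a nonzero isotropic $k$-subgroup $I$
when $K\neq0$. Indeed $I^\perp/I$ again carries a theta group over
$\bar k$, and we can then use induction. In the second case, take a fixed
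point of order $2$. In the first, $K\cong K^D$ is not \'etale, so it has
a simple connected $k$-subgroup $I$. This is either of multiplicative
type or isomorphic to $\alpha_\ell$. If it is of multiplicative type,
then $I^D$ is \'etale and every homomorphism $I\to I^D$ is zero. A
central extension of $\alpha_\ell$ by $\Gm$ is commutative by
\cite[\S23, Lemma 1]{Mum}.

\smallskip\noindent
\emph{Step 3. Let $\ell$ be odd and invertible in $k$, let $n$ be the
exponent of $K$, and let $k_1=k(K,\mu_n)$. Then $\epsilon_k(\cK)^8=1$.
If $\Delta=\Gal(k_1/k)$ is a $2$-group, then $\epsilon_k(\cK)=1$.}
After twisting we may take $\cK=\Gm\times K$, with multiplication
$u_\kappa u_\lambda=e(\kappa,\lambda)^{1/2}u_{\kappa+\lambda}$. Let
$r=|K|^{1/2}$. The element $\iota=r^{-1}\sum_\kappa u_\kappa$ of
$R(\cK)$ is defined over $k$. In the Schr\"odinger representation over
$\bar k$, on functions on a group of order $r$, it acts by
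$h(y)\mapsto h(-y)$. So $1-\iota$ has rank $(r-1)/2$, which is prime to
$r$, and $R(\cK)$ is split. The automorphism
$u_\kappa\mapsto u_{-\kappa}$ shows that $Q(-\xi)=Q(\xi)$. Hence
$Q(\xi)=\frac12\langle\xi,\xi\rangle$, and $\epsilon_k(\cK)$ is the phase
of a classical quadratic Gauss sum, an eighth root of unity.

Now let $\Delta$ be a $2$-group. Put $N=k_1^\times/k_1^{\times n}$. This
is a free $\bZ/n$-module, on which the Hilbert symbol is perfect and
alternating. We have $H=(N\otimes K(-1))^\Delta$, and up to a unit the
pairing on $H$ is induced by the Hilbert symbol and $e$. It suffices to
find a skew-adjoint $\Delta$-equivariant involution $j$ of $N$. For then
an eigenspace $W$ of $j\otimes1$ on $H$ satisfies $W=W^\perp$, and
$Q|_W=0$.

We may work modulo $\ell$. Indeed, $2|\Delta|$ is invertible, so such an
involution of $N/\ell$ has a skew-adjoint equivariant lift $j_0$, and we
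can take $j=j_0(j_0^2)^{-1/2}$. For the same reason a $\Delta$-stable
Lagrangian subspace of $N/\ell$ has a stable Lagrangian complement, so we
only need to find one such subspace.

If $k$ is archimedean, then $N=0$. If $\ell$ is not the residue
characteristic, take the image of the units. Otherwise $k_1$ is an
extension of $\bQ_\ell$, say with ramification index $e_1$ and residue
degree $f_1$. Let $U_i$ be its higher unit groups, and let
$t=\ell e_1/(\ell-1)$, a multiple of $\ell$. By
\cite[Chapter I, \S5]{FV}, $N/\ell$ has dimension $e_1f_1+2$, and
$U_{t+1}$ consists of $\ell$-th powers. The graded piece of $N/\ell$
coming from $U_i/U_{i+1}$ has dimension $f_1$ if $0<i<t$ and
$\ell\nmid i$, dimension $1$ if $i=t$, and dimension $0$ otherwise. The
symmetry $i\mapsto t-i$ shows that the image of
$U_{\lfloor t/2\rfloor+1}$ has dimension $e_1f_1/2+1$. It is isotropic,
because the Steinberg relation gives
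\[
(1-a,\,1-b)=\Bigl(\frac{1-a}{1-a+ab},\ a(1-b)\Bigr),
\]
and the first entry on the right lies in $U_{t+1}$. This is the required
subspace.

\smallskip\noindent
\emph{Step 4. If $\ell$ is invertible in the nonarchimedean field $k$,
and $k'/k$ is separable of degree $m$, then
$\epsilon_{k'}(\cK)=\epsilon_k(\cK)^m$.} The map $u\mapsto u^{|K|^2}$ is
a homomorphism $\cK\to\Gm$. Its kernel is a finite \'etale extension of
$K$ by $\mu_{|K|^2}$, from which $\cK$ is recovered by pushout. A
henselization of a global field has the same Galois group as its
completion. So this finite extension is defined over a global field $F$
having a place $v$ with $F_v=k$. Take $S$ as in (D3), containing $v$ and
all places where the finite extension ramifies.

For $\xi\in H^1(\cO_{F,S},K)$, the algebra $R(\cK^\xi)$ is Azumaya over
$\cO_{F,S}$, so the sum of its invariants over $S$ is zero. Thus the sum
of the local functions $Q$ vanishes on the image of $H^1(\cO_{F,S},K)$,
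which is its own annihilator by (D3). Lemma \ref{lem:weil} gives
\begin{equation}
\prod_{w\in S}\epsilon_{F_w}(\cK)=1 .
\label{eq:product}
\end{equation}
By weak approximation and Krasner's lemma, there is an extension $F'/F$
of degree $m$ with $F'\otimes_FF_v=k'$ in which all other places of $S$
split completely. The formula \eqref{eq:product} for $F'$ and the places
above $S$ reads
\[
\epsilon_{k'}(\cK)\prod_{w\in S,\ w\ne v}\epsilon_{F_w}(\cK)^m=1.
\]
Comparing the two formulas proves the claim.

\smallskip
To finish, we may assume by Steps 1--3 that $k$ is nonarchimedean and
$\ell$ is invertible in $k$. Let $k'$ be the fixed field of a Sylow
$2$-subgroup of $\Gal(k(K,\mu_n)/k)$, where $n$ is the exponent of $K$.
Its degree $m$ is odd, and $\epsilon_k(\cK)^m=\epsilon_{k'}(\cK)=1$. If
$\ell$ is odd, then also $\epsilon_k(\cK)^8=1$. If $\ell=2$, then
$\epsilon_k(\cK)$ lies in $\bQ(\mu_{2^\infty})$, which has no nontrivial
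roots of unity of odd order. In either case $\epsilon_k(\cK)=1$.
\end{proof}

\section{Dualities for twisted torsors}
\label{sec:dual}

In this section $k$ is any field.

\subsection{The Heisenberg stack}
Let $\tX$ be a twisted variety. An automorphism of its gerbe which is the
identity on the band acts on $\cD(\tX)$. The kernels that arise in this
way are the invertible twisted sheaves on graphs of automorphisms of $X$.
Let $\cG_\tX$ be the identity component of the group stack of these
automorphisms. It is a central extension
\[
1\to B\Gm\to\cG_\tX\to G_\tX\to1
\]
of a group scheme $G_\tX$, and we call it the \emph{Heisenberg stack}.
An isomorphism of Heisenberg stacks means a monoidal equivalence over $k$
which is the identity on $B\Gm$. Note that $\cG_{\tX+b}=\cG_\tX$ for
$b\in\Br k$. By the theorem of Rouquier and Olsson (\cite{Rou},
\cite[Theorems 1.7 and 1.9]{Ols}), conjugation of kernels by an
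equivalence $\cD(\tX)\to\cD(\tY)$ carries $\cG_\tX$ onto $\cG_\tY$.
Conjugation is monoidal and linear over the base, so the equivalence
\emph{induces} an isomorphism of Heisenberg stacks.

From now on $X$ is a torsor under an abelian variety $A$ of dimension
$d$, and we drop the subscript $\tX$ when we can. Then $G$ is an abelian
variety, and there is an exact sequence
\begin{equation}
0\to\hat A=\Pic^0_X\to G\to A\to0;
\label{eq:G}
\end{equation}
see \cite[Theorem 1.1]{Ols}, and \cite[\S3]{Ola} for arbitrary
characteristic. The commutator in $\cG$ is a biextension $\cW$ of
$G\times G$, defined by
$\tilde g\tilde h\cong\tilde h\tilde g\otimes\cW_{g,h}$. It gives an
antisymmetric homomorphism $\omega\co G\to\hat G$. Commuting a
translation past a line bundle shows that $\cW|_{G\times\hat A}$ is the
pullback of the Poincar\'e bundle or its inverse. So $\omega$ maps
\eqref{eq:G} to the dual sequence, by $\pm1$ at both ends, and is an
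isomorphism. An isomorphism $G_\tX\to G_\tY$ over $k$ is
\emph{symplectic} if it preserves $\omega$.

The fiber of $\cG$ over $g\in G(k)$ is a $\Gm$-gerbe over $k$. Its class
defines the homomorphism
\[
\chi=\chi_\tX\co G(k)\to\Br k .
\]
The point $g$ is represented by a kernel twisted by this constant class.
So if $g$ lies over $a\in A(k)$, and $t_a$ denotes translation, then
\begin{equation}
t_a^*\alpha-\alpha=\pm\chi(g)\quad\text{in }\Br X .
\label{eq:transl}
\end{equation}
An isomorphism of Heisenberg stacks preserves $\omega$ and $\chi$.

A \emph{Lagrangian} is an abelian subvariety $L\subset G$ of dimension
$d$, defined over $k$, such that $\cW$ is trivial on $L\times L$. Then
$\omega$ identifies $G/L$ with $\hat L$. For example, $\hat A$ is a
Lagrangian. Two Lagrangians are \emph{transverse} if their intersection
is finite.

\begin{lemma}
\label{lem:transverse}
For every Lagrangian $L$ there is a Lagrangian transverse to both $L$ and
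$\hat A$.
\end{lemma}

\begin{proof}
Work up to isogeny over $k$. Choose a section of \eqref{eq:G}, and
correct it by half of the pullback of $\omega$ so that it becomes
isotropic. Then $G=A\times\hat A$ with the standard form. The inclusion
of $L$ is a pair $(u,v)$ with $\hat uv=\hat vu$. For a polarization
$\lambda$ of $A$ and an indeterminate $t$ we have
\[
(\hat v+t\hat u\lambda)\lambda^{-1}(v-t\lambda u)
=\hat v\lambda^{-1}v-t^2\hat u\lambda u .
\]
At $t^2=-1$ the right side is a rational multiple of a polarization of
$L$. So the determinant of $v-t\lambda u$ on Tate modules is a nonzero
polynomial. For almost all integers $t$, the graph of $t\lambda$ is
therefore the required Lagrangian.
\end{proof}

A \emph{splitting} over $L$ is a monoidal section of $\cG|_L\to L$. Let
$M_L$ be the sheaf of isomorphism classes of splittings, and write $s_m$
for the splitting given by a point $m$ of $M_L$.

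\begin{lemma}
\label{lem:split}
For a Lagrangian $L$, the sheaf $M_L$ is a torsor under $\hat L$, and
\[
\chi(g)=\pm\langle[M_L],g\rangle\qquad\text{for }g\in L(k).
\]
\end{lemma}

\begin{proof}
Splittings have no nontrivial automorphisms, since $\Hom(L,\Gm)=0$. Two
of them differ by a multiplicative line bundle on $L$, that is, by a
point of $\hat L$. So we must show that one exists over $\bar k$.

The trivialization of $\cW|_{L\times L}$ normalized at the origin makes
$\cG|_L$ a strictly commutative Picard stack. Indeed, each axiom is an
equality between units on a power of $L$, and holds at the origin. By
\cite[\S1.4]{Del}, the obstruction to splitting lies in
$\Ext^2_{\bar k}(L,\Gm)$. This group is torsion by \cite[\S7]{Bre}. It is
also torsion-free, since $\Ext^1_{\bar k}(L[n],\Gm)=0$ for all $n$. So it
vanishes.

Finally, for $g\in L(k)$, the map $m\mapsto s_m(g)$ from $M_L$ to the
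fiber of $\cG$ over $g$ is a line bundle on $M_L$ twisted by
$\pm\chi(g)$. Its class in $\Pic^0_{M_L}=L$ is $g$. This gives the
formula.
\end{proof}

For example, a point $x$ of $X$ gives the splitting $s_x$ over $\hat A$
by line bundles rigidified at $x$. The map $x\mapsto s_x$ is
$A$-equivariant up to sign, so $M_{\hat A}\cong X$.

\subsection{The dual attached to a Lagrangian}
\label{sec:lagr}
Suppose first that $L$ is transverse to $\hat A$. Put $M=M_L$ and
$K=L\cap\hat A$, the scheme-theoretic intersection. The projection
$\pi\co L\to A$ is an isogeny with kernel $K$. Its dual is, up to sign,
the natural map $\hat A\to G/L=\hat L$, whose kernel is also $K$.

Let $(x,m)$ be a point of $X\times M$ with values in any $k$-scheme. The
restrictions of $s_m$ and $s_x$ to $K$ differ by a monoidal functor
$K\to B\Gm$, that is, by a central extension $\cK_{x,m}$ of $K$ by $\Gm$.
Its commutator is the ratio of the trivializations of $\cW|_{K\times K}$
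coming from $L\times L$ and from $\hat A\times\hat A$. For $\kappa\in K$,
the line bundle $\cW_{\,\cdot\,,\kappa}$ is pulled back from the line
bundle $\kappa^{\pm1}$ on $A$. The first trivialization is that of
$\pi^*\kappa^{\pm1}$, and the second is pulled back from the origin of
$A$. Their ratio is by definition the Weil pairing
$\ker\pi\times\ker\hat\pi\to\Gm$, or its inverse \cite[\S15]{Mum}. It is
perfect, so $\cK_{x,m}$ is a theta group. Write $|K|=r^2$.

The splitting $s_m$ is an action of $L$ on the gerbe of $\tX$. It is
transitive on $X$, with stabilizer $K$, and $s_x$ acts trivially on the
fiber at $x$. Hence, once the gerbe is trivialized at $x$, taking the
fiber at $x$ identifies $s_m$-equivariant twisted sheaves with
$R(\cK_{x,m})$-modules. In particular, equivariant bundles of rank $r$
exist locally on $M$, are locally unique, and have automorphism group
$\Gm$. They form a gerbe over $M$. We obtain a twisted torsor
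$\tM=(M,\delta)$ and a universal bundle $\cE$ on $M\times X$, twisted by
$\alpha-\delta$. Since the endomorphism algebra of a fiber of $\cE$ is
$R(\cK_{x,m})$, we have
\begin{equation}
\alpha(x)-\delta(m)=[R(\cK_{x,m})]\qquad
\text{for }x\in X(k),\ m\in M(k).
\label{eq:key}
\end{equation}

\begin{proposition}
\label{prop:transverse}
The kernel $\cE$ defines an equivalence $\Phi\co\cD(\tM)\to\cD(\tX)$
which carries $\Pic^0_M$ to $L$.
\end{proposition}

\begin{proof}
We may assume $k=\bar k$. Work fppf locally on $M\times M$, with
universal point $(m_1,m_2)$, and choose $x\in X(k)$ as origin. Let $P$ be
the multiplicative line bundle $m_2-m_1$ on $L$. The sheaf
$\cF=\mathcal Hom(\cE_{m_1},\cE_{m_2})$ is untwisted, and carries an
action of the extension of $L$ by $\Gm$ defined by $P$. It is determined
by its fiber at $x$, with the action of the stabilizer. Locally the
extension splits over $K$. The fiber is then $R(\cK_{x,m_1})$ with the
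conjugation action, which is locally the regular representation of $K$.
The same description applies to $\pi_*P^{\pm1}$, so locally on
$M\times M$ we have $\cF\cong\pi_*P^{\pm1}$.

The derived direct image of the Poincar\'e bundle on $\hat L$ is the
residue field at the origin, in degree $d$ \cite[\S13]{Mum}. By flat base
change, the derived direct image of $\cF$ on $M\times M$ is an invertible
sheaf on the diagonal, in degree $d$. Thus, if $\Phi^R$ is the right
adjoint, $\Phi^R\Phi$ is tensor product with a line bundle. The unit of
the adjunction becomes a split monomorphism after applying this
equivalence. So it is a split monomorphism between invertible sheaves on
the diagonal, and hence an isomorphism. Therefore $\Phi$ is fully
faithful. It is an equivalence by \cite[Theorem 3.3]{Bri}, because both
Serre functors are the shift $[d]$ and $\cD(\tX)$ is indecomposable.

The group $G$ acts on $M$ by conjugation, through $G/L=\hat L$, and
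$g\cdot\cE_m\cong\cE_{g\cdot m}$. So only points of $L$ fix
$\cE_m=\Phi(\cO_m)$. Since $\Pic^0_M$ fixes $\cO_m$, its image lies in
$L$, and the dimensions agree.
\end{proof}

\begin{theorem}
\label{thm:dual}
Let $\tX$ be a twisted torsor over any field. For each Lagrangian
$L\subset G_\tX$ there is a twisted torsor $\tX_L$, unique up to
isomorphism, which admits an equivalence $\cD(\tX_L)\to\cD(\tX)$ carrying
$\Pic^0$ to $L$. Every twisted variety derived equivalent to $\tX$ is
isomorphic to some $\tX_L$.
\end{theorem}

\begin{proof}
Choose $L'$ as in Lemma \ref{lem:transverse}. Proposition
\ref{prop:transverse} gives $\tX_{L'}$, and $L$ is transverse to its
$\Pic^0$. A second application gives $\tX_L$.

For uniqueness, let $\Phi\co\cD(\tY')\to\cD(\tY)$ be an equivalence
between twisted torsors which matches the subgroups $\Pic^0$. Work over
$\bar k$. A cohomology sheaf $\cF$ of $\Phi(\cO_y)$ satisfies
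$\cF\otimes P\cong\cF$ for all $P\in\Pic^0(Y)$. Suppose its support
contains a curve, with normalization $\nu$. The gerbe is trivial on the
normalization, and $\nu^*\cF$ has some rank $\rho>0$. Taking determinants
shows that $\nu^*P^\rho$ is trivial for all $P$, which is impossible. So
$\Phi(\cO_y)$ has finite support. It is simple and has no negative
self-extensions, so it is a shifted point sheaf \cite[Lemma 4.5]{Huy}.
The kernel is then a shifted invertible twisted sheaf on the graph of an
isomorphism (\cite[Corollary 5.23]{Huy}, \cite[\S5]{CS}). This property
descends to $k$, and gives $\tY'\cong\tY$.

For the last assertion we need only show that a twisted variety $\tY$
derived equivalent to $\tX$ is a twisted torsor. (Over $\bC$ this is
proved in \cite{Lane26}.) Comparing Serre functors gives $\dim Y=d$. The
abelian variety $G_\tY\cong G$ acts on $Y$. Over $\bar k$, let $J$ be the
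reduced identity component of the stabilizer of a point. The action on
the fiber of the gerbe at that point splits $\cG|_J$. So $J$ is
isotropic, $\dim J\le d$, and the orbit is all of $Y$.
\end{proof}

\subsection{Equivalences from isomorphisms}
\label{sec:svn}
Let $\tY=(Y,\beta)$ be a twisted torsor under $B$. Kernels from $\tX$ to
$\tY$ live on $\tZ=(X\times Y,\beta-\alpha)$. The action
$\cF\mapsto\tilde h\circ\cF\circ\tilde g^{-1}$ identifies $G_\tZ$ with
$G_\tX\times G_\tY$, and $\cG_\tZ$ with the Baer difference of $\cG_\tY$
and $\cG_\tX$. In particular $\chi_\tZ(g,h)=\chi_\tY(h)-\chi_\tX(g)$. The
graph $\Gamma_f$ of a symplectic isomorphism $f\co G_\tX\to G_\tY$ is a
Lagrangian in $G_\tZ$. The isomorphisms of Heisenberg stacks which lift
$f$ are the splittings over $\Gamma_f$, that is, the $k$-points of
$M_{\Gamma_f}$.

\begin{theorem}
\label{thm:svn}
Let $\varphi\co\cG_\tX\to\cG_\tY$ be an isomorphism between the
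Heisenberg stacks of two twisted torsors over any field. There is a
unique class $b(\varphi)\in\Br k$ such that $\varphi$ is induced by an
equivalence $\cD(\tX)\to\cD(\tY+b(\varphi))$. This equivalence is unique
up to shift.
\end{theorem}

\begin{proof}
Let $f$ be the symplectic isomorphism underlying $\varphi$. By Lemma
\ref{lem:transverse} and Proposition \ref{prop:transverse}, we may
replace $\tX$ by a dual and assume that $L=f(\hat A)$ is transverse to
$\hat B$. Write $|L\cap\hat B|=r^2$. Then $\Gamma_f$ meets
$\hat A\times\hat B$ in a group scheme of the same order. Apply Section
\ref{sec:lagr} to $\Gamma_f$ and its splitting $\varphi$. We get an
equivariant bundle $\cE_\varphi$ of rank $r$ on $X\times Y$, twisted by
$\beta-\alpha+b$, where $b=-\delta(\varphi)$. Equivariance means that we
have isomorphisms
$\varphi(\tilde g)\circ\cE_\varphi\cong\cE_\varphi\circ\tilde g$
compatible with products.

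Restricting these isomorphisms to $\hat A$ shows that the family of
bundles $\cE_\varphi|_{\{x\}\times Y}$ is equivariant for the splittings
$\varphi\circ s_x$ over $L$. These bundles have rank $r$. Hence, up to an
invertible twisted sheaf on $X$, the bundle $\cE_\varphi$ is the pullback
of the universal bundle on $M_L\times Y$ under the isomorphism
$X\cong M_{\hat A}\cong M_L$. By Proposition \ref{prop:transverse} it
defines an equivalence, and by equivariance this induces $\varphi$.

Now let $\cF$ be the kernel of any equivalence $\cD(\tX)\to\cD(\tY+b')$
inducing $\varphi$. Its cohomology sheaves are equivariant, so over
$\bar k$ they are sums of copies of $\cE_\varphi$. If two of them were
nonzero, a nonzero map from the highest to the lowest would give a
negative self-extension of $\cF$. But the kernel of an equivalence is
simple and has no such extensions. So, after a shift,
$\cF\cong\cE_\varphi$ over $\bar k$. Then $\Hom(\cE_\varphi,\cF)$ is a
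one-dimensional vector space twisted by $b'-b$. Thus $b'=b$ and
$\cF\cong\cE_\varphi$.
\end{proof}

The proof shows that an equivalence with $f(\hat A)$ transverse to
$\hat B$ has a shifted vector bundle as its kernel. By Lemma
\ref{lem:transverse}, every equivalence between twisted torsors is a
composite of two of this kind.

\section{The classification over local and global fields}
\label{sec:class}

For a twisted torsor $\tX$ over a local field $k$, define
\[
\gamma(\tX)=\text{phase of }\int_{X(k)}\psi(\alpha(x))\,dx ,
\]
where $dx$ is the $A(k)$-invariant probability measure. If $X(k)$ is
empty we put $\gamma(\tX)=0$. Note that
$\gamma(\tX+b)=\psi(b)\gamma(\tX)$. Over $\bR$ all components of $X(\bR)$
have the same measure, so
\[
\gamma(\tX)=\operatorname{sign}(n_+-n_-)\in\{1,0,-1\}.
\]

\begin{lemma}
\label{lem:nonzero}
We have $\gamma(\tX)\neq0$ if and only if $\chi_\tX=0$.
\end{lemma}

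\begin{proof}
By Lemma \ref{lem:split} for $L=\hat A$ and (D1), $X(k)$ is nonempty if
and only if $\chi$ vanishes on $\hat A(k)$. So we may assume that there
is a point $x_0\in X(k)$, and that $\chi$ factors through the image
$A_0$ of $G(k)$ in $A(k)$. This image is open, because $G\to A$ is
smooth.

For $a\in A(k)$ put $\alpha_a=t_a^*\alpha-\alpha$, and let $G_a$ be the
fiber of $G$ over $a$. It is the $\hat A$-torsor parametrizing certain
invertible sheaves $N$ on $X$ twisted by $\pm\alpha_a$. For $x\in X(k)$,
the lines $N_x\otimes N_{x_0}^{-1}$ form a line bundle on $G_a$, twisted
by $\pm(\alpha_a(x)-\alpha_a(x_0))$. Its class in $\Pic^0_{G_a}=A$ is
$x-x_0$. Therefore
\[
\alpha_a(x)-\alpha_a(x_0)=\pm\langle[G_a],x-x_0\rangle .
\]
By (D1), the integral of $\psi(\alpha_a(x))$ over $X(k)$ vanishes unless
$[G_a]=0$, that is, unless $a\in A_0$. Using \eqref{eq:transl} we get
\[
\Bigl|\int_{X(k)}\psi(\alpha(x))\,dx\Bigr|^2
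=\int_{A(k)}\int_{X(k)}\psi(\alpha_a(x))\,dx\,da
=\int_{A_0}\psi(\pm\chi(a))\,da .
\]
The last integral is nonzero exactly when $\chi=0$.
\end{proof}

\begin{proposition}
\label{prop:gauss}
Derived equivalent twisted torsors over a local field have the same
$\gamma$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:dual} and its proof, it is enough to compare $\tX$
with the dual $\tM=(M,\delta)$ attached to a Lagrangian $L$ transverse to
$\hat A$. Equivalences preserve $\chi$, so by Lemma \ref{lem:nonzero} we
may assume that $\gamma(\tX)$ and $\gamma(\tM)$ are both nonzero. Choose
$x_0\in X(k)$ and $m_0\in M(k)$. Let $Q$ be the quadratic function of
$\cK=\cK_{x_0,m_0}$ on $H=\Ext^1(K,\Gm)$. Let $U$ and $U'$ be the images
of the restriction maps
\[
A(k)=\Ext^1(\hat A,\Gm)\to H,\qquad \hat L(k)=\Ext^1(L,\Gm)\to H .
\]
Translating $x_0$ by $a$ and $m_0$ by $c$ multiplies the two splittings
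by the multiplicative line bundles $a^{\pm1}$ and $c$. So it twists
$\cK$ by $\pm a|_K\pm c|_K$. By \eqref{eq:key},
\begin{equation}
\gamma(\tX)\,\overline{\gamma(\tM)}
=\text{phase of }\int_{U+U'}\psi(Q(\xi))\,d\xi .
\label{eq:compare}
\end{equation}

By (D1), the annihilator of $U'$ in $H^1(k,K)$ is the kernel of
$H^1(k,K)\to H^1(k,L)$. This is the image of the connecting map
$A(k)\to H^1(k,\ker\pi)$. The Weil pairing identifies that image with
$U$, because $\pi$ is the isogeny dual to $\hat\pi$. Since the commutator
of $\cK$ is the Weil pairing up to sign, $U=U'^\perp$ in $H$. Both
subgroups are compact, so $U$ is also open, and
$(U+U')^\perp\subset U$. Thus $U+U'$ is large. The integral in
\eqref{eq:compare} is nonzero, so by Lemma \ref{lem:weil} its phase is
$\epsilon_k(\cK)$. This is $1$ by Theorem \ref{thm:pos}.
\end{proof}

When $\gamma(\tX)=0$ we can still obtain a nonzero Gauss sum by twisting.
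A torsor $\cP$ under $\cG_\tX$ is given by a continuous Galois cocycle:
objects $\tilde g_\sigma$ over the separable closure, with associative
isomorphisms
$\tilde g_\sigma\cdot{}^\sigma\tilde g_\tau\cong\tilde g_{\sigma\tau}$.
Modifying the descent datum of the gerbe by this cocycle gives a new
twisted torsor $\tX^\cP$. We can now state the main theorem.

\begin{theorem}
\label{thm:main}
Let $\tX$ and $\tY$ be twisted torsors over a field $k$.
\begin{enumerate}
\item[(a)] Let $k=\bR$. Then $\cD(\tX)\cong\cD(\tY)$ if and only if there
is a symplectic isomorphism $f\co G_\tX\to G_\tY$ with
$\chi_\tY\circ f=\chi_\tX$, and the charges $n_+-n_-$ of $\tX$ and $\tY$
have the same sign.
\item[(b)] Let $k$ be any local field. Such an $f$ exists if and only if
$\cD(\tX)\cong\cD(\tY+b)$ for some $b\in\Br k$. If $\gamma(\tX)\ne0$,
then $\cD(\tX)\cong\cD(\tY)$ if and only if $G_\tX$ and $G_\tY$ are
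symplectically isomorphic and $\gamma(\tX)=\gamma(\tY)$.
\item[(c)] Let $k$ be any local or global field. Then
$\cD(\tX)\cong\cD(\tY)$ if and only if there is an isomorphism
$\varphi\co\cG_\tX\to\cG_\tY$ such that
\[
\gamma\bigl(\tX_{k_v}^{\cP}\bigr)=\gamma\bigl(\tY_{k_v}^{\varphi\cP}\bigr)
\]
for every completion $k_v$ \textup(just $k$ in the local case\textup)
and every $\cG_\tX$-torsor $\cP$ over $k_v$. For each $v$ there is a
$\cP$ for which the left side is nonzero, and it suffices to test one
such $\cP$.
\end{enumerate}
\end{theorem}

The facts about twisting that the proof needs are collected in a lemma.

\begin{lemma}
\label{lem:twist}
Let $k$ be a local field. Each twist $\tX^\cP$ has the same $(G,\omega)$
as $\tX$, and every locally constant homomorphism $G(k)\to\Br k$ is the
character of some twist. An equivalence $\cD(\tX)\to\cD(\tY+b)$ inducing
$\varphi$ gives an equivalence
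$\cD(\tX^\cP)\to\cD(\tY^{\varphi\cP}+b)$.
\end{lemma}

\begin{proof}
Let $T$ be the $G$-torsor underlying $\cP$. The Heisenberg stack of
$\tX^\cP$ is the twist of $\cG$ by $T$, acting by conjugation.
Conjugation is trivial on $G$ and preserves $\cW$. On the fiber over
$g\in G(k)$ it acts through the multiplicative line bundle
$\cW_{\,\cdot\,,g}$. Hence
\[
\chi_{\tX^\cP}(g)=\chi_\tX(g)\pm\langle[T],\omega(g)\rangle .
\]
Here $\chi_\tX$ is locally constant, being the evaluation of a Brauer
class on $G$. Every $G$-torsor lifts to a $\cG$-torsor, since the
obstruction to associativity lies in $H^3(k,\Gm)=0$. So (D1) gives the
assertion about characters.

For the last assertion we may assume, by the end of Section
\ref{sec:svn}, that the kernel is a vector bundle. It is equivariant
along $\varphi$, so the cocycle modifies its descent datum as well. The
resulting kernel is geometrically the same as the original one, and
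therefore defines an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
An equivalence induces an isomorphism of Heisenberg stacks, which
preserves $\omega$ and $\chi$. Together with Proposition
\ref{prop:gauss} and Lemma \ref{lem:twist}, this shows that all the
conditions are necessary.

For sufficiency in (c), let $b=b(\varphi)$ be the class of Theorem
\ref{thm:svn}, with images $b_v\in\Br k_v$. Proposition
\ref{prop:gauss} and Lemma \ref{lem:twist} give
\begin{equation}
\gamma\bigl(\tX_{k_v}^{\cP}\bigr)
=\psi(b_v)\,\gamma\bigl(\tY_{k_v}^{\varphi\cP}\bigr).
\label{eq:b}
\end{equation}
By Lemma \ref{lem:twist} some twist has trivial character, and for this
twist the left side is nonzero by Lemma \ref{lem:nonzero}. The hypothesis
for any one such twist gives $b_v=0$. This holds for all $v$, so $b=0$.

In (b), suppose that $\chi_\tY\circ f=\chi_\tX$. In the notation of
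Section \ref{sec:svn}, $\chi_\tZ$ then vanishes on $\Gamma_f(k)$. By
Lemma \ref{lem:split} and (D1), $M_{\Gamma_f}$ has a $k$-point. So $f$
lifts to some $\varphi$, and $\cD(\tX)\cong\cD(\tY+b(\varphi))$. If
$\gamma(\tX)=\gamma(\tY)\ne0$, both characters vanish, so every
symplectic isomorphism lifts. Then \eqref{eq:b}, for the trivial torsor,
gives $b(\varphi)=0$.

In (a), the case of nonzero charge is contained in (b). If the charge is
zero, (b) gives $\cD(\tX)\cong\cD(\tY+b)$ with $b=0$ or $b=[\bH]$. By
Lemma \ref{lem:nonzero} there is $g\in G_\tY(\bR)$ with
$\chi_\tY(g)=[\bH]$. By \eqref{eq:transl}, a translation then identifies
$\tY+[\bH]$ with $\tY$.
\end{proof}

\begin{corollary}
\label{cor:real}
Let $\tX$ be a real twisted torsor.
\begin{enumerate}
\item[(i)] We have $\cD(\tX)\cong\cD(\tX+[\bH])$ if and only if
$n_+=n_-$.
\item[(ii)] If $X(\bR)$ is empty and $(Y,\beta)$ is any twisted variety
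derived equivalent to $\tX$, then $\beta$ is non-split on exactly half of
the components of $Y(\bR)$.
\item[(iii)] Let $N$ be the number of orbits of the group of symplectic
automorphisms of $G_\tX$ on the nontrivial characters of
$\pi_0G_\tX(\bR)$. The real twisted torsors with the same symplectic
abelian variety as $\tX$ fall into exactly $N+2$ derived equivalence
classes.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (i) and (ii) follow from Theorems \ref{thm:main}(a) and
\ref{thm:dual}. For (iii), all characters occur by Lemma
\ref{lem:twist}. A nontrivial character forces charge zero. The trivial
character forces nonzero charge, and adding $[\bH]$ reverses its sign.
\end{proof}

\begin{remark}
Here is how \cite[Theorem 5]{Ros} fits in. For the untwisted curve $C$,
translations give a Lagrangian $L=E$ with a splitting over $\bR$. So the
dual is $\hat E\cong E$ with some Brauer class. By Corollary
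\ref{cor:real}(ii), $E(\bR)$ has two components and this class splits on
exactly one.

For an example in every dimension, let $E$ be a real elliptic curve with
two real components and without complex multiplication. Consider all
pairs $(X,\alpha)$ with $X$ a torsor under $E^d$ and $\alpha$ trivial
over $\bC$. Each is obtained from $(E^d,0)$ by a cocycle of translations
and line bundles. The N\'eron--Severi group is a lattice with trivial
Galois action, so the cocycle lies in the Heisenberg stack, and
$G=E^{2d}$. The group $\mathrm{Sp}_{2d}(\bZ)$ is transitive on the
nontrivial characters of $\pi_0G(\bR)=(\bZ/2)^{2d}$. So these pairs form
exactly three derived equivalence classes, distinguished by the sign of
the charge.

For a transcendental class, take geometrically non-isogenous curves $E$
and $E'$ with two real components each. Let $x,x'$ be their
Weierstra{\ss} coordinates, and $c,c'$ the largest roots of their cubics.
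The quaternion symbol $(x-c,\,x'-c')$ is unramified on $E\times E'$ and
has charges $(+,+,+,-)$. By Corollary \ref{cor:real}(i), it is not
derived equivalent to its twist by $\bH$, although both have real points
at which the Brauer class splits.
\end{remark}

\begin{remark}
\label{rem:compare}
We end by comparing Proposition \ref{prop:gauss} with \cite[\S6]{GWZ}.
There, over nonarchimedean fields, integrals are compared for torsors
under dual abelian varieties with geometrically trivial gerbes. In the
present language this is the case $L\cap\hat A=0$. The integrand is then
a character up to a constant, and no theta group appears. For general
Brauer classes the integrand is quadratic, and the comparison for a
general Lagrangian needs Theorem \ref{thm:pos}. Brauer classes of finite
Heisenberg groups, as obstructions to intertwining functors, go back to
Polishchuk \cite{Pol02}. Formula \eqref{eq:b} computes the corresponding
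obstruction for twisted torsors over local and global fields. Over other
fields Theorem \ref{thm:svn} still gives an exact criterion, namely that
$b(\varphi)=0$ for some $\varphi$, but we have no numerical formula for
$b(\varphi)$ there.
\end{remark}

\end{document}
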